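\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CH}{\mathcal H}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CK}{\mathcal K}
\newcommand{\CG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mq}{\mathfrak q}
\newcommand{\mb}{\mathfrak b}

\title[Unobstructed and obstructed real Lagrangians]{Unobstructed and obstructed real Lagrangian submanifolds}
\author{Claude}
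\date{Autonomous unpublished manuscript}
\keywords{anti-symplectic involution, bounding cochain, bulk deformation, Calabi--Yau manifold, toric manifold}

\begin{document}

\begin{abstract}
Fukaya, Oh, Ohta and Ono proved that the fixed point set of an anti-symplectic involution $\tau$ is unobstructed if it is $\tau$-relatively spin and its Maslov indices are divisible by four. Allowing a twist by a character, we replace these two hypotheses by one parity condition on the disc classes that $\tau$ preserves. We then disprove the statement with no condition at all. In every dimension $n\ge4$ we construct a Calabi--Yau manifold with a relatively spin real component which has no weak bounding cochain, for any bulk deformation and any local system of rank one. In every dimension $n\ge5$ we construct a toric manifold whose real locus is spin and obstructed in the same sense. Both bounds on $n$ are optimal.
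\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ and $\tau$ an \emph{anti-symplectic involution}, so that $\tau^2=\mathrm{id}$ and $\tau^*\omega=-\omega$. By a \emph{real Lagrangian} we mean a connected component $L$ of the fixed point set. The main examples are the components of the real locus $X_\R$ of a projective manifold $X$ defined over $\R$. The Floer cohomology of $L$ is defined only when the Maurer--Cartan equation of its filtered $A_\infty$ algebra can be solved, at least modulo the unit \cite{FOOO1}. Holomorphic discs on $L$ come in conjugate pairs, and one may hope that the obstructions always cancel. In this paper we determine the dimensions in which this is so.

The basic result is due to Fukaya, Oh, Ohta and Ono \cite{FOOO3}. They compute the effect of $\tau$ on the orientations of the moduli spaces of discs. They deduce that $L$ is unobstructed, with graded commutative Floer cohomology, if $L$ is $\tau$-relatively spin (for instance spin) and one of the following holds \cite[Corollary 1.6]{FOOO3}:
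\begin{enumerate}
\item[(i)] $c_1(M)$ is divisible by $4$ on $\pi_2(M)$;
\item[(ii)] $c_1(M)$ is even on $\pi_2(M)$ and $\pi_1(L)\to\pi_1(M)$ is injective.
\end{enumerate}
This covers the $\tau$-relatively spin real loci of Calabi--Yau manifolds; see \cite{Li} for a recent application of (ii). Solomon and Tukachinsky \cite{ST2} later constructed weak bounding cochains for spin real Lagrangians under assumptions on $H^*(L)$. Solomon \cite{Sol2} treated a class of Lagrangians which $\tau$ preserves without fixing them pointwise.

To state our results, let $\Pi$ be the image of $\pi_2(M,L)$ in $H_2(M,L;\Z)$, and put $\tau_*=-\tau_\sharp$ on second homology. If a relative cycle $c$ represents $\beta$, then $c-\tau_\sharp c$ represents the \emph{double} $\widehat\beta\in H_2(M;\Z)$. Suppose that $L$ is oriented and has a relative spin structure with background class $st\in H^2(M;\Z_2)$. Denoting the Maslov index by $\mu$, we put
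\begin{equation}\label{eq:chi}
\chi(\beta)=\frac{\mu(\beta)}2+st(\widehat\beta)\in\Z_2 .
\end{equation}
A \emph{weight} is a homomorphism $\rho:H_2(M,L;\Z)\to\C^*$. We write $(L,\rho)$ when the discs of class $\beta$ are counted with the factor $\rho(\beta)$. Weights include $B$-fields and flat line bundles; the latter are the weights which factor through $H_1(L;\Z)$. All Novikov rings have complex coefficients.

\begin{thm}\label{thm:pos}
Let $L$ be an oriented real Lagrangian with any relative spin structure.
\begin{enumerate}
\item Suppose that $\chi(\beta)=0$ for every $\beta\in\Pi$ with $\tau_*\beta=\beta$. Then, for some weight $\rho$, the pair $(L,\rho)$ has a bounding cochain whose Floer cohomology is graded commutative. If $\chi(\beta)=0$ for every $\beta\in\Pi$ with $2\partial\beta=0$, we can take $\rho$ to be a flat line bundle. If $\chi$ vanishes on $\Pi$, we can take $\rho=1$.
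\item Suppose that $st(\widehat\beta)=0$ for every $\beta\in\Pi$ with $\tau_*\beta=\beta$, and that $H^{4k}(L;\Q)=0$ for $0<4k<n$. Then $(L,\rho)$ is weakly unobstructed for some weight $\rho$. For a $\tau$-relative spin structure we can take $\rho=1$.
\end{enumerate}
\end{thm}

\begin{rem}
Under the hypotheses of \cite[Corollary 1.6]{FOOO3} both terms of \eqref{eq:chi} vanish on all of $\Pi$. For the diagonal of the square of a symplectic manifold, treated separately in \cite[Theorem 1.9]{FOOO3}, the two terms are equal. Both are therefore cases of (1) with $\rho=1$. For spin $L$ and $\rho=1$, the substance of (2) is in \cite{ST2}. We need (2) for the optimality statements below.
\end{rem}

\begin{cor}\label{cor:pos}
Let $L$ be a spin real Lagrangian.
\begin{enumerate}
\item If $M$ is spin and $H_1(L;\Z)$ has no element of order two, then $L$ is unobstructed with a suitable flat line bundle.
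\item If $n\le4$, then $L$ is weakly unobstructed.
\end{enumerate}
\end{cor}

One would like to discard the remaining hypotheses. The weakest form of such a statement says that every relatively spin real Lagrangian becomes weakly unobstructed after \emph{some} deformation. We call $L$ \emph{totally obstructed} if it has no weak bounding cochain for any relative spin structure, any weight and any bulk deformation (Definition \ref{def:total}). Our main results show that even this weakest form is false, already for Calabi--Yau manifolds.

\begin{thm}\label{thm:CY}
For every $n\ge4$ there is a projective $n$-fold $M$ defined over $\R$, with a K\"ahler form for which conjugation is anti-symplectic, such that:
\begin{enumerate}
\item $K_M$ is trivial and $H^i(M,\CO_M)=0$ for $0<i<n$;
\item $M_\R$ is orientable and relatively spin;
\item some component of $M_\R$ is totally obstructed.
\end{enumerate}
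\end{thm}

\begin{thm}\label{thm:toric}
For every $n\ge5$ there is a projective toric manifold $M$ of complex dimension $n$, with a toric K\"ahler form, whose real locus is connected, spin and totally obstructed. Moreover $M$ is spin.
\end{thm}

Thus the Calabi--Yau theorem of \cite{FOOO3} fails if ``$\tau$-relatively spin'' is weakened to ``relatively spin''. Likewise the injectivity in (ii) and the torsion hypothesis in Corollary \ref{cor:pos} (1) cannot be omitted. In Theorem \ref{thm:CY} we may use the Ricci-flat K\"ahler form, and the obstructed component is then special Lagrangian. Since orientable manifolds of dimension at most three are spin, we obtain the exact ranges.

\begin{cor}\label{cor:sharp}
\begin{enumerate}
\item A totally obstructed, relatively spin real Lagrangian of dimension $n$ exists if and only if $n\ge4$. The same holds within the class of Calabi--Yau manifolds.
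\item A totally obstructed, spin real Lagrangian of dimension $n$ exists if and only if $n\ge5$.
\end{enumerate}
\end{cor}

\begin{rem}
We work in characteristic zero and with local systems of rank one, and make no claim about higher rank or characteristic two. The Arnold--Givental inequality over $\Z_2$ has been proved in general by Bai, Shelukhin, Wang and Xu \cite{BSWX}, by a reduction to Hamiltonian Floer theory. So the Lagrangians of Theorem \ref{thm:toric} are non-displaceable, although they have no Floer cohomology in the present sense.
\end{rem}

Section \ref{sec:pre} lists what we use from Lagrangian Floer theory and gives a necessary condition for weak unobstructedness. Section \ref{sec:tau} concerns the action of $\tau$ on orientations and on disc classes. Theorem \ref{thm:pos} and Corollary \ref{cor:pos} are proved in Section \ref{sec:pos}. In Section \ref{sec:toric} we prove Theorem \ref{thm:toric} by producing two families of discs which impose opposite conditions on the weight. In Section \ref{sec:CY} we prove Theorem \ref{thm:CY} by producing conjugate discs which are homologous and have the same sign. Every disc counted in these examples is embedded and regular.

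\section{Preliminaries}\label{sec:pre}

\subsection{Review of the Maurer--Cartan equation}

Let $L$ be a closed, connected, oriented Lagrangian with a relative spin structure. Let $\Lambda_0$ be the ring of series $\sum a_iT^{\lambda_i}$ with $a_i\in\C$ and $0\le\lambda_i\to\infty$, and let $\Lambda_+$ be its maximal ideal. We use the de Rham version \cite{Fuk,FOOO2,AFOOO} of the theory of \cite{FOOO1}; see \cite{ST1} for an account in the regular case. The stable discs of class $\beta$ with $\ell$ interior and $k+1$ boundary marked points define operators
\[
\mq_{\ell,k,\beta}:\Omega(M)^{\otimes\ell}\otimes\Omega(L)^{\otimes k}\to\Omega(L),
\qquad \mm_{k,\beta}=\mq_{0,k,\beta}.
\]
They are constructed geometrically below any prescribed energy level and then extended algebraically. Below that level they have the following properties.
\begin{enumerate}
\item[(P1)] The operator $\mq_{\ell,k,\beta}$ has degree $2-k-2\ell-\mu(\beta)$. It is zero unless $\beta$ is represented by a stable disc.
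\item[(P2)] The spaces of constant discs are left unperturbed. Up to sign, they contribute only the exterior derivative, the wedge product and the restriction $\Omega(M)\to\Omega(L)$.
\item[(P3)] Let $\CM_1(\beta)$ be the space of stable discs with one boundary marked point. If it consists of regular embedded discs, then $\mm_{0,\beta}$ is closed and, up to a universal sign, Poincar\'e dual to $ev_*[\CM_1(\beta)]$.
\item[(P4)] The perturbations defining $\mm_{k,\beta}$ can be chosen compatible with forgetting boundary marked points, including the last one \cite[Sections 3 and 5]{Fuk}. Hence $\int_L\mm_{k,\beta}(x_1,\dots,x_k)=0$ for $\beta\ne0$ and $k\ge0$.
\end{enumerate}

Let $\rho$ be a weight. Let $\mb$ be a closed form on $M$ with components of positive even degree, and $b$ a form on $L$ with components of odd degree. Both have coefficients in $\Lambda_0$, and the $2$-form part of $\mb$ and the $1$-form part of $b$ have coefficients in $\Lambda_+$. The constant terms of these two parts are accounted for by $\rho$, following Cho \cite{Cho}. We call $b$ a \emph{weak bounding cochain} for $(\rho,\mb)$ if
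\begin{equation}\label{eq:MC}
\sum_{\beta,\ell,k}\frac{\rho(\beta)T^{\omega(\beta)}}{\ell!}\,
\mq_{\ell,k,\beta}(\mb^{\otimes\ell};b^{\otimes k})\in\Lambda_0\cdot1 ,
\end{equation}
and a \emph{bounding cochain} if the sum is zero. Their existence does not depend on the almost complex structure or on the perturbations. The pair $(L,\rho)$ is \emph{(weakly) unobstructed} if it has a (weak) bounding cochain with $\mb=0$.

\begin{defn}\label{def:total}
We say that $L$ is \emph{totally obstructed} if \eqref{eq:MC} has no solution $(\rho,\mb,b)$ for any relative spin structure.
\end{defn}

A change of relative spin structure multiplies the orientations by a weight with values $\pm1$ \cite[Proposition 3.10]{FOOO3}. So it is enough to test one relative spin structure.

For Theorem \ref{thm:pos} we adjoin an invertible variable $e$ of degree two. Since classes add under gluing, the operators
\[
\mm^\rho_k=\sum_\beta\rho(\beta)T^{\omega(\beta)}e^{\mu(\beta)/2}\mm_{k,\beta}
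\]
define a graded filtered $A_\infty$ algebra. We use its canonical model (\cite[Theorem A]{FOOO1}, \cite[Theorem 1.1]{Fuk}).
\begin{enumerate}
\item[(P5)] This algebra is unitally homotopy equivalent to a unital gapped filtered $A_\infty$ structure on $H^*(L;\C)\,\widehat\otimes\,\Lambda_0[e^{\pm1}]$. The structures arising from two systems of choices are related by a unital isomorphism $\mathfrak f$ with $\mathfrak f_0\equiv0$ and $\mathfrak f_1\equiv\mathrm{id}$ modulo $\Lambda_+$.
\end{enumerate}

\subsection{A necessary condition}

\begin{lem}\label{lem:test}
Let $p>0$ be even, and let $Z$ be a smooth $p$-cycle in $L$ whose class in $H_p(M;\Q)$ is zero. Let $\lambda>0$. Suppose that $\mu<2-p$ for all non-constant stable discs of area less than $\lambda$, and $\mu=2-p$ for those of area $\lambda$. Then every solution of \eqref{eq:MC} satisfies
\[
\sum_{\omega(\beta)=\lambda}\rho(\beta)\int_Z\mm_{0,\beta}=0 .
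\]
\end{lem}

\begin{proof}
The $p$-form part of \eqref{eq:MC} is zero. We integrate it over $Z$. By (P2) the constant discs contribute nothing, because $\int_Zdb=0$, $b\wedge b=0$ and $\int_Z\mb=0$. By (P1), a term of class $\beta\neq0$ with homogeneous inputs $\mb_j$, $b_i$ has degree
\[
2-\mu(\beta)+\sum_j(\deg\mb_j-2)+\sum_i(\deg b_i-1)\ \ge\ 2-\mu(\beta).
\]
This exceeds $p$ if $\omega(\beta)<\lambda$. If $\omega(\beta)=\lambda$, it equals $p$ only when all $\mb_j$ are $2$-forms and all $b_i$ are $1$-forms. Such inputs have coefficients in $\Lambda_+$. Hence the coefficient of $T^\lambda$ is the sum in the statement.
\end{proof}

\section{The induced map $\tau_*$ and orientation}\label{sec:tau}

From now on $L$ is a real Lagrangian and the almost complex structure is $\tau$-anti-invariant. Sending a disc $w$ to $z\mapsto\tau(w(\bar z))$ defines maps $\tau_*$ between the moduli spaces of classes $\beta$ and $\tau_*\beta$. The following form of the sign rule is known; see \cite[Section 5]{Sol1} and \cite{GZ}.

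\begin{prop}\label{prop:sign}
Orient all moduli spaces by one relative spin structure $(V,\sigma)$. Then $\tau_*:\CM(\beta)\to\CM(\tau_*\beta)$ has sign $(-1)^{\chi(\beta)}$. The map $\tau_*:\CM_1(\beta)\to\CM_1(\tau_*\beta)$ commutes with evaluation and has sign $(-1)^{\chi(\beta)+1}$.
\end{prop}

\begin{proof}
If the source is oriented by $\tau^*(V,\sigma)$ instead, the signs are $(-1)^{\mu(\beta)/2}$ and $(-1)^{\mu(\beta)/2+1}$, by \cite[Theorems 1.1 and 1.3]{FOOO3}. The orientation at $w$ comes from a stable trivialization of $TL$ along $\partial w$, and is reversed when this trivialization is changed. For $(V,\sigma)$ the trivialization is obtained from $\sigma$ and a trivialization of $V$ over $w$. For $\tau^*(V,\sigma)$ one trivializes $V$ over $\tau\circ w$. The two agree along $\partial w$ exactly when $w_2(V)=st$ vanishes on $\widehat\beta$.
\end{proof}

The proof also shows that $st(\widehat\beta)=0$ on $\Pi$ for a $\tau$-relative spin structure.

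\begin{lem}\label{lem:class}
Suppose that $H_2(M;\Z)$ is torsion free and that $\tau_*$ is the identity on it. Then $H_2(L;\Z)\to H_2(M;\Z)$ is zero, and a class $\beta\in H_2(M,L;\Z)$ is determined by $\widehat\beta$ and $\partial\beta$.
\end{lem}

\begin{proof}
The map $\tau_*$ is $-1$ on the image of $H_2(L;\Z)$, so this image is zero. If $\partial\beta=0$, then $\beta$ comes from some $\alpha\in H_2(M;\Z)$, and $\widehat\beta=\alpha+\tau_*\alpha=2\alpha$. If also $\widehat\beta=0$, then $\alpha=0$.
\end{proof}

Suppose now that $M$ is projective and defined over $\R$. Then $\tau_*$ preserves the pairing with $c_1$ of any line bundle defined over $\R$. Moreover, a holomorphic disc of class $\beta$ extends by reflection to a real map $\PP^1\to M$ of class $\widehat\beta$, area $2\omega(\beta)$ and Chern number $\mu(\beta)$. The kernel and cokernel of its linearized operator are the real parts of $H^0$ and $H^1$ of the pull-back of $TM$ to $\PP^1$.

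\section{Proofs of Theorem \ref{thm:pos} and Corollary \ref{cor:pos}}\label{sec:pos}

\subsection{Symmetrization}

Let $H=H^*(L;\C)$. For an $A_\infty$ structure or homomorphism $\mathfrak g$ put
\[
\mathfrak g^{\rm op}_k(x_1,\dots,x_k)=(-1)^{k+1+\sum_{i<j}\deg'x_i\deg'x_j}\,\mathfrak g_k(x_k,\dots,x_1),
\]
where $\deg'=\deg-1$. This operation respects the $A_\infty$ relations and composition \cite[Section 2.3]{Sol2}, and it preserves units. Let $\dagger$ denote either ${\rm op}$, or ${\rm op}$ followed by the substitution $e\mapsto-e$ in the structure constants. In \cite{FOOO3,Sol2} symmetric structures are obtained from symmetric perturbations. We use instead a Jordan decomposition argument, which needs only (P5).

\begin{lem}\label{lem:sym}
Let $\mm$ be a unital gapped filtered $A_\infty$ structure on $H\,\widehat\otimes\,\Lambda_0[e^{\pm1}]$, related to $\mm^\dagger$ by an isomorphism as in {\rm(P5)}. Then $\mm$ is related by such an isomorphism to a structure fixed by $\dagger$.
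\end{lem}

\begin{proof}
Fix a discrete monoid $G\subset\R_{\ge0}$ containing all exponents which occur. Let $\CG$ be the group of unital $G$-gapped sequences $\mathfrak f=(\mathfrak f_k)_{k\ge0}$ of shifted degree zero with $\mathfrak f_0\equiv0$ and $\mathfrak f_1\equiv\mathrm{id}$, under the composition law of $A_\infty$ homomorphisms. It acts on $A_\infty$ structures by transport.

Choose $\delta>0$ smaller than all positive elements of $G$. Give the $T^\lambda$ term of $\mathfrak f_k$ the order $\lambda+(k-1)\delta$. Orders add under composition, all terms of $\mathfrak f-\mathrm{id}$ have positive order, and the terms of bounded order form a finite dimensional space. So $\CG$ is an inverse limit of unipotent groups. In particular each $u\in\CG$ has powers $u^t=\exp(t\log u)$, polynomial in $t$ in each order, and $u^{1/2}$ is its only square root. If $u$ fixes $\mm$, then $u^t$ fixes $\mm$ for all integers $t$, and hence for all $t$.

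We work in $\CG\rtimes\{1,\dagger\}$. By hypothesis some $\theta=\dagger\mathfrak f$ fixes $\mm$. The element $u=(\theta^2)^{1/2}$ of $\CG$ fixes $\mm$, and it commutes with $\theta$ by uniqueness of square roots. So $\theta'=\theta u^{-1}$ is an involution fixing $\mm$. Put $v=(\dagger\theta')^{1/2}\in\CG$. Conjugation by $\dagger$ inverts $\dagger\theta'$, hence inverts $v$. Thus $\theta'=\dagger v^2=v^{-1}\dagger v$, and $v\cdot\mm$ is fixed by $\dagger$.
\end{proof}

\subsection{Choice of the weight}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $\psi=\chi$ in case (1), and $\psi(\beta)=st(\widehat\beta)$ in case (2). Since $\psi$ vanishes on the kernel of $1-\tau_*:\Pi\to\Pi$, the formula
\begin{equation}\label{eq:rho}
\rho(\beta-\tau_*\beta)=(-1)^{\psi(\beta)}
\end{equation}
defines a character of $(1-\tau_*)\Pi$. It extends to a weight because $\C^*$ is divisible. Note that $\partial(\beta-\tau_*\beta)=2\partial\beta$. So if $\psi$ vanishes whenever $2\partial\beta=0$, we can define the character on $2\partial\Pi$ and extend it to $H_1(L;\Z)$. If $\psi$ vanishes on $\Pi$, we take $\rho=1$.

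Fix a system of choices for the construction of $\mm^\rho$. Transporting the Kuranishi structures and perturbations by $\tau_*$, with the order of the inputs reversed, gives a second system. By \cite[Theorem 1.4]{FOOO3} (see \cite{Sol2} for the de Rham version) and the comparison of orientations in Proposition \ref{prop:sign}, its operators are
\[
\mm'_{k,\tau_*\beta}=(-1)^{\chi(\beta)}\mm^{\rm op}_{k,\beta}.
\]
The same holds for the pseudo-isotopies between energy levels. By \eqref{eq:rho} we get $(\mm')^\rho=(\mm^\rho)^\dagger$, where $\dagger$ is ${\rm op}$ in case (1) and includes $e\mapsto-e$ in case (2). Applying $\dagger$ also to the algebraic choices, we see that the image of a canonical model under $\dagger$ is again a canonical model of $(L,\rho)$. By (P5) and Lemma \ref{lem:sym}, there is an isomorphic model $\mm$ with $\mm^\dagger=\mm$.

In case (1) this gives $\mm_0=-\mm_0$, so $0$ is a bounding cochain. It also gives $\mm_2(x,y)=(-1)^{1+\deg'x\deg'y}\mm_2(y,x)$. This says that the product $(-1)^{\deg x(\deg y+1)}\mm_2(x,y)$ is graded commutative.

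In case (2) it shows that $\mm_0$ contains only odd powers $e^j$. The coefficient of $e^j$ has degree $2-2j\equiv0\pmod4$. By the hypothesis on $H^*(L)$ we have $\mm_0=c\cdot1+\kappa\cdot\mathrm{vol}$, where $\int_L\mathrm{vol}=1$. Suppose $\kappa\ne0$, and take $E$ larger than its valuation. Let $\mathfrak f$ be the unital homomorphism from our model to the geometric de Rham algebra modulo $T^E$, and put $b=\mathfrak f_0$. Then
\[
\sum_k\mm^\rho_k(b^{\otimes k})\equiv\mathfrak f_1(\mm_0)=c\cdot1+\kappa\,\mathfrak f_1(\mathrm{vol})\pmod{T^E}.
\]
The integral over $L$ of the left side is zero by (P2) and (P4). That of the right side has the same leading term as $\kappa$. This is a contradiction, so $\mm_0=c\cdot1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
Use a spin structure, so that $st=0$. In (1), if $2\partial\beta=0$ then $\partial\beta=0$. Hence $\beta$ comes from some $\alpha\in H_2(M;\Z)$, and $\chi(\beta)=c_1(\alpha)=0$ in $\Z_2$. In (2), no integer $k$ satisfies $0<4k<n$.
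\end{proof}

\section{Proof of Theorem \ref{thm:toric}}\label{sec:toric}

\subsection{The manifold}

Let $S$ be the blow-up of $\PP^1\times\PP^1$ at $(0,0)$ and $(\infty,\infty)$. Let $\varepsilon_1,\varepsilon_2$ be the exceptional curves and $h_1,h_2$ the classes of the rulings. The classes
\[
D_1=h_1+h_2-\varepsilon_1-\varepsilon_2,\qquad D_2=h_1+2h_2-\varepsilon_1,\qquad D_3=2h_1+h_2-\varepsilon_1
\]
are base point free. Their degrees are $(1,1,1)$ on $\varepsilon_1$ and $(1,0,0)$ on $\varepsilon_2$. The $\PP^1$-bundle $X_i=\PP(\CO\oplus\CO(-D_i))$ over $S$ has disjoint sections $S_i^\pm$ with normal bundles $\CO(\pm D_i)$. In particular $S_i^+$ is nef. Put
\[
X=X_1\times_SX_2\times_SX_3,\qquad M=X\times(\PP^1)^{n-5},\qquad L=M_\R,
\]
and let $\pi:X\to S$ be the projection. Then $M$ is a projective toric manifold, and $L$ is a torus bundle over $S_\R$, hence connected. We regard $X$ as a real slice of $M$. The manifold $M$ is spin, because
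\begin{equation}\label{eq:c1}
c_1(X)=c_1(S)+\sum_i(2S_i^+-D_i)=2(S_1^++S_2^++S_3^+-h_1-h_2+\varepsilon_1).
\end{equation}

\begin{lem}
The manifold $L$ is spin.
\end{lem}

\begin{proof}
Let $\bar D\in H^1(S_\R;\Z_2)$ be the first Stiefel--Whitney class of the real part of $\CO(D)$. Since non-real intersection points occur in pairs, $\bar D\bar D'$ is $D\cdot D'$ modulo $2$. The class $w(L)$ is the pull-back of $w(S_\R)\prod_i(1+\bar D_i)$. We have $\sum_i\bar D_i=\bar\varepsilon_1+\bar\varepsilon_2=w_1(S_\R)$, so $w_1(L)=0$. As $w_2(S_\R)=w_1(S_\R)^2$, the class $w_2(L)$ is the pull-back of $\sum_{i<j}\bar D_i\bar D_j$. This vanishes because $D_1\cdot D_2=D_1\cdot D_3=2$ and $D_2\cdot D_3=4$.
\end{proof}

The cohomology ring of $M$ is torsion free and generated by real divisors. So Lemma \ref{lem:class} applies, $H^{>0}(M;\Q)$ restricts to zero on $L$, and every cycle of positive dimension in $L$ is rationally null-homologous in $M$.

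\subsection{Discs of small area}

Identify $S$ with the section $S_1^-\cap S_2^-\cap S_3^-$ of $\pi$, and let $C_j\subset M$ be the resulting copy of $\varepsilon_j$. Let $N$ be the sum of $h_1$, $h_2$, the three classes $S_i^+$ and the hyperplane classes of the last $n-5$ factors. All these summands are nef.

An irreducible curve with $N\cdot C=0$ is constant in the last factors and is not contained in a fiber of $\pi$. So it lies over some $\varepsilon_j$. Its image in $X_i|_{\varepsilon_j}$ is the negative section if $D_i\cdot\varepsilon_j=1$, and a constant section if $D_i\cdot\varepsilon_j=0$. Thus these curves are exactly the members of two product families
\begin{equation}\label{eq:fam}
C_1\times(\PP^1)^{n-5},\qquad C_2\times(\PP^1)^2\times(\PP^1)^{n-5}.
\end{equation}
Along each member, $TM$ is filtered by line bundles of degree at least $-1$, so it has no $H^1$. By \eqref{eq:c1}, $c_1(C_1)=-2$ and $c_1(C_2)=0$.

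Put $[\omega]=RN-2\varepsilon_1-3\varepsilon_2$. Then $\omega(C_1)=2$ and $\omega(C_2)=3$. Take $R$ so large that $[\omega]$ exceeds $3$ on each of the finitely many torus invariant curves of positive $N$-degree. Then $[\omega]$ is ample. Every curve is homologous to a sum of invariant curves, so every irreducible curve which is not a member of \eqref{eq:fam} has area greater than $3$.

By reflection, the non-constant stable discs of area at most $3/2$ are the halves of the real members of \eqref{eq:fam}. They are embedded and regular. Let $\beta_j$ be the class of one half of $C_j$. The classes $\beta_1,\tau_*\beta_1$ have area $1$ and Maslov index $-2$. The classes $\beta_2,\tau_*\beta_2$ have area $3/2$ and Maslov index $0$.

The surface $S_\R$ is a torus in which two discs have been replaced by M\"obius bands, with cores $C_{1,\R}$ and $C_{2,\R}$. So we can choose the halves in such a way that $2\partial\beta_1=2\partial\beta_2$. The classes $\beta_j-\tau_*\beta_j$ then have equal boundaries, and their doubles are zero. Lemma \ref{lem:class} gives
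\begin{equation}\label{eq:rel}
\beta_1-\tau_*\beta_1=\beta_2-\tau_*\beta_2 .
\end{equation}

\subsection{Completion of the proof}

Suppose that $(\rho,\mb,b)$ solves \eqref{eq:MC} for a spin structure. We have $\chi(\beta_1)=1$ and $\chi(\beta_2)=0$.

Let $\Delta\subset S$ be the proper transform of the diagonal. Since $\Delta^2=0$, the real locus $Z_4$ of $\pi^{-1}(\Delta)$ is a two-sided hypersurface of $X_\R$, hence an orientable $4$-manifold. It meets the real locus of the first family transversally in one point. Lemma \ref{lem:test} with $(p,\lambda)=(4,1)$, together with (P3) and Proposition \ref{prop:sign}, gives
\[
\rho(\beta_1)+\rho(\tau_*\beta_1)=0 .
\]

Let $\Gamma\subset S$ be the proper transform of a ruling through $(\infty,\infty)$. Since $D_1\cdot\Gamma=0$, the real locus $Z_2$ of $\pi^{-1}(\Gamma)\cap S_2^-\cap S_3^-$ is a torus. The second family sweeps out $(\pi^{-1}(\varepsilon_2)\cap S_1^-)\times(\PP^1)^{n-5}$, whose real locus meets $Z_2$ transversally in one point. Lemma \ref{lem:test} applies with $(p,\lambda)=(2,3/2)$, because the discs of smaller area have negative Maslov index. It gives
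\[
\rho(\beta_2)-\rho(\tau_*\beta_2)=0 .
\]
So $\rho$ takes the value $-1$ on the left side of \eqref{eq:rel} and the value $1$ on the right side. This contradiction proves Theorem \ref{thm:toric}. \qed

\section{Proof of Theorem \ref{thm:CY}}\label{sec:CY}

The manifold will be the zero set of a section of a rank two bundle on a $\PP^1$-bundle. It is built from two vector bundles on $\PP^1\times\PP^1$. The first forces the two halves of a real fiber to be homologous. The second makes their count non-zero.

\subsection{Two vector bundles}

Let $Q=\PP^1\times\PP^1$, with affine coordinates $u,v$, and put $o=(0,0)$ and $o'=(\infty,\infty)$. We write sections of $\CO(2,2)=K_Q^{-1}$ as polynomials of degree at most two in each variable. Consider the real subschemes
\[
\xi_1=\{o,\ \pm(\sqrt{-1},\sqrt{-1})\},\qquad \xi_2=\operatorname{Spec}\C[u,v]/(u^2-v^2,uv),
\]
of lengths $3$ and $4$. Serre's construction \cite[Chapter 5, Section 4]{GH} gives rank two vector bundles over $\R$ with exact sequences
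\begin{equation}\label{eq:serre}
0\to\CO\xrightarrow{r_0}E_1\xrightarrow{r_0\wedge}I_{\xi_1}(2,2)\to0,\qquad
0\to\CO\xrightarrow{s_0}E_2\xrightarrow{s_0\wedge}I_{\xi_2}(2,2)\to0 .
\end{equation}
Indeed, extensions correspond to functionals $\nu$ on $H^0(\CO_{\xi_k})$ with $\nu(1)=0$, and the extension is locally free when the pairing $\nu(fg)$ is non-degenerate. For $\xi_1$ take the combination of point evaluations with coefficients $2,-1,-1$. For $\xi_2$ take the coefficient of $u^2$ in the basis $1,u,v,u^2$. Since $H^1(\CO_Q)=0$, real sections of $I_{\xi_k}(2,2)$ lift to real sections of $E_k$. Since $\det E_k=\CO(2,2)$, the real parts $E_{k,\R}$ are orientable.

\begin{lem}\label{lem:s}
Let $s_1,s_2,s_3,s_4$ be real lifts of $u^2-v^2$, $uv$, $u^2v(1+v)$, $uv^2$.
\begin{enumerate}
\item The vectors $s_1(o),s_2(o)$ form a basis. The sections $s_0,s_3,s_4$ vanish at $o$, and there $ds_0=0$, $ds_3=du\otimes s_2(o)$ and $ds_4=dv\otimes s_2(o)$.
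\item The sections $s_0,s_1,s_2$ span $E_2$ away from $o'$. At $o'$ we have $s_0\wedge s_3\ne0$ and $s_0\wedge s_4=0$.
\item The Euler number of $E_{2,\R}$ is $\pm2$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomials $u^2-v^2$ and $uv$ are minimal generators of $I_{\xi_2}$ at $o$, so $s_1,s_2$ is a local frame. In this frame $s_0$ is a unit times $uv\,s_1-(u^2-v^2)s_2$. Its only zero $o$ therefore has local degree $\pm2$, which proves (3). The sections $s_3-u(1+v)s_2$ and $s_4-vs_2$ are local multiples of $s_0$, which proves (1). The only common zeros of $u^2-v^2$ and $uv$ on $Q$ are $o$ and $o'$, and the value of a section of $\CO(2,2)$ at $o'$ is its coefficient of $u^2v^2$. This proves (2).
\end{proof}

Thus $E_2$ is globally generated. So is $E_1$, because $\xi_1$ is the complete intersection of the curves $u=v$ and $u^2v+u=0$, of bidegrees $(1,1)$ and $(2,1)$.

Let $P_k\to Q$ be the bundle of lines in $E_k^*$, and let $\CL_k=\CO_{P_k}(1)$. We identify $H^0(\CL_k)$ with $H^0(E_k)$. We have $K_{P_k}^{-1}=\CL_k^{2}$. The divisors $\{r_0=0\}\subset P_1$ and $\{s_0=0\}\subset P_2$ are irreducible, since they are sections away from finitely many fibers.

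Let $\gamma\subset P_{1,\R}$ be the real fiber over $o$, and let $\Sigma\supset\gamma$ be the zero set of $r_0$ in $P_{1,\R}$. As a section of $E_{1,\R}$, $r_0$ has the single transverse zero $o$. Hence $dr_0\ne0$ along $\Sigma$, and $\Sigma$ is the blow-up of the torus $Q_\R$ at $o$. In particular
\begin{equation}\label{eq:2gamma}
2[\gamma]=0\quad\text{in }H_1(\Sigma;\Z).
\end{equation}

\begin{lem}\label{lem:r}
There are real sections $r_1,\dots,r_4$ of $\CL_1$ and a point $x_0\in\gamma$ such that:
\begin{enumerate}
\item $r_1$ vanishes on $\gamma$, and $dr_0,dr_1$ are independent at each point of $\gamma$;
\item $r_2|_\gamma$ has a simple zero at $x_0$, so that $dr_0,dr_1,dr_2$ is a basis at $x_0$;
\item $r_1,r_3,r_4$ have no common zero on $\Sigma$, and $r_3(x_0)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r_1$ lift $u^2+v^2+2u^2v^2$, which vanishes on $\xi_1$. Comparing linear and quadratic terms at $o$, we find $r_1(o)=0$ and $dr_0(\eta)\wedge dr_1(\eta)\ne0$ for all non-zero $\eta\in T_oQ_\R$. If (1) failed at $x\in\gamma$, the covectors $x\circ dr_0(o)$ and $x\circ dr_1(o)$ would annihilate a common $\eta\neq0$. Then $dr_0(\eta)$ and $dr_1(\eta)$ would both lie on the line $\ker x$, a contradiction.

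For $r_2$ take any real section with $r_2(o)\ne0$, and let $x_0$ be its zero on $\gamma$. Since $r_0\wedge r_1\ne0$, the set $\{r_0=r_1=0\}\subset P_1$ is a curve. As $\CL_1$ is globally generated, generic $r_3,r_4$ satisfy (3).
\end{proof}

\subsection{The Calabi--Yau manifold}

Put $F=(\PP^1)^{n-3}$ and
\[
\pi:Y=P_1\times Q\times F\longrightarrow B=Q\times Q\times F .
\]
Let $\CH$ be the pull-back to $Y$ of $\CL_1\boxtimes\CO_F(1,\dots,1)$. Pull back $E_2$ from the middle factor, and put
\[
\CV=\CH\otimes E_2,\qquad \CW=\pi_*\CV=E_1\boxtimes E_2\boxtimes\CO_F(1,\dots,1).
\]
Call a real section $\phi\in H^0(\CV)=H^0(\CW)$ \emph{general} if it is transverse to zero both on $Y$ and on $B$. Both bundles are globally generated, so general sections are dense among real sections. For general $\phi$ let $M\subset Y$ be its zero set. It has dimension $n$, and $K_M$ is trivial because $\det\CV=K_Y^{-1}$.

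The bundle $\CV$ is not ample. We use instead the Lefschetz argument for semismall maps (compare \cite{dCM}). A proper map from an $m$-fold is \emph{semismall} if, for each $j$, the points with $j$-dimensional fiber form a set of dimension at most $m-2j$.

\begin{lem}\label{lem:lef}
The map $H_i(M;\Z)\to H_i(Y;\Z)$ is an isomorphism for $i<n$.
\end{lem}

\begin{proof}
The morphism defined by $\CL_k$ is generically finite, since
\[
c_1(\CL_k)^3=c_1(E_k)^2-c_2(E_k)=8-\operatorname{length}\xi_k>0 .
\]
Suppose that it maps an irreducible surface to a point. This surface contains no fiber of $P_k\to Q$, so it dominates $Q$ and meets the fiber over $o$. The section $r_0$ (or $s_0$) vanishes on that fiber, hence on the whole surface. So the surface is the irreducible divisor of this section, on which $c_1(\CL_k)^2>0$. This is a contradiction, and therefore the morphism is semismall.

The bundle of lines in $\CV^*$ is $P_1\times P_2\times F$, of dimension $n+3$. Its $\CO(1)$ is $\CL_1\boxtimes\CL_2\boxtimes\CO_F(1,\dots,1)$, and the associated morphism $g$ is a product of semismall maps, hence semismall. The set $\mathcal U=\{\phi\ne0\}$ in this bundle is the preimage under $g$ of an affine variety $A$. The support of $R^qg_*\Z$ has dimension at most $n+3-q$. On an affine variety, a constructible sheaf has no cohomology above the dimension of its support \cite[Theorem 3.1.13]{Laz}. By the Leray spectral sequence over $A$, we get $H^j(\mathcal U;\Z)=0$ for $j>n+3$.

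Finally, $\mathcal U$ is a bundle of affine lines over $Y\setminus M$. So $H_i(Y,M;\Z)\cong H^{2n+4-i}(\mathcal U;\Z)=0$ for $i\le n$.
\end{proof}

The cohomology of $Y$ is torsion free and generated by real divisors. Hence $M$ is connected, it satisfies Theorem \ref{thm:CY} (1), and Lemma \ref{lem:class} applies to each component of $M_\R$.

Take $[\omega]=c_1(\CL_1)+2\pi^*h$, where $h$ is an ample integral class on $B$, and represent it by any $\tau$-anti-invariant K\"ahler form. The fibers of $\pi$ have area $1$, and all other irreducible curves have area at least $2$. So every non-constant stable disc has area at least $1/2$, and those of area $1/2$ are the halves of the real fibers contained in $M$. All Maslov indices are zero. For a fiber $C\subset M$, transversality on $B$ says that $H^0(TY|_C)\to H^0(\CV|_C)$ is onto. Since $H^1(TY|_C)=0$, it follows that $H^1(TM|_C)=0$. Thus these discs are regular.

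\subsection{Relative spin structure and orientation}

The manifold $Y_\R$ is connected. It is the product of an orientable $3$-manifold and a torus, hence spin. The bundles $\CV_\R$ and $\CW_\R$ are orientable, and so is the plane bundle
\[
\CK=\ker(\pi^*\CW_\R\to\CV_\R)
\]
on $Y_\R$. Let $\operatorname{eu}(\CK)$ be its Euler class.

\begin{lem}\label{lem:count}
The manifold $M_\R$ is orientable and has a relative spin structure such that, for every $2$-cycle $Z$ in a component $L$,
\[
\sum_{\omega(\beta)=1/2}\int_Z\mm_{0,\beta}=\pm2\langle\operatorname{eu}(\CK),Z\rangle .
\]
\end{lem}

\begin{proof}
We orient $M_\R$ by orientations of $Y_\R$ and $\CV_\R$. Put $y=w_1(\CH_\R)$. By Lemma \ref{lem:s} (3) we have $w_2(\CV_\R)=w_2(E_{2,\R})+y^2=y^2$. Regard $\CH$ as an oriented real plane bundle on $Y$. On $Y_\R$ it is $\CH_\R\oplus\CH_\R$, which also has $w_2=y^2$. Choose spin structures on $TY_\R$ and on $\CV_\R\oplus\CH$, and give $\CH\oplus\CH$ its canonical spin structure over $Y$. The isomorphism
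\begin{equation}\label{eq:spin}
(TM_\R\oplus\CH)\oplus(\CV_\R\oplus\CH)\cong TY_\R\oplus(\CH\oplus\CH)
\end{equation}
then defines a relative spin structure on $M_\R$ with $st=c_1(\CH)\bmod2$. Since $\CH$ has degree one on the fibers, $\chi(\beta)=1$ for the discs of area $1/2$.

The circle bundle $Y_\R\to B_\R$ is orientable. So the halves of all real fibers of $\pi$, with one boundary marked point, form two connected spaces $\mathcal N_\pm$. Evaluation identifies each with $Y_\R$, and $\tau_*$ exchanges them. The subspace $\CM_\pm\subset\mathcal N_\pm$ of discs lying in $M$ is the transverse zero set of the section $\pi^*\phi$ of $\pi^*\CW_\R$.

We claim that $\CM_+$ is oriented as this zero set, up to one overall sign. For $w\in\mathcal N_+$, a trivialization of $w^*\CH$ and our spin structures give stable trivializations of $TY_\R$ and $\CV_\R$ along $\partial w$. These orient the kernels of the surjective operators $\bar\partial_{w^*TY}$ and $\bar\partial_{w^*\CV}$, continuously in $w$. They therefore orient the connected manifold $\mathcal N_+$ and the bundle $\pi^*\CW_\R$ over it. If $w$ lies in $M$, then by \eqref{eq:spin} the trivialization of $TY_\R$ is the sum of those of $TM_\R$ and $\CV_\R$. The orientation of \cite[Proposition 8.1.4]{FOOO1} is additive in exact sequences, up to a sign depending only on ranks and Maslov indices. Indeed it is invariant under homotopy, and these numbers classify bundle pairs over the disc with a boundary trivialization (see also \cite{CZ}). Applying this to
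\[
0\to\ker\bar\partial_{w^*TM}\to\ker\bar\partial_{w^*TY}\to\ker\bar\partial_{w^*\CV}\to0
\]
proves the claim.

Along $M_\R$ the section $\pi^*\phi$ takes values in $\CK$. Hence $ev_*[\CM_+]$ is Poincar\'e dual to $\pm\operatorname{eu}(\CK)$ in $M_\R$. Since $\chi=1$, Proposition \ref{prop:sign} gives $ev_*[\CM_-]=ev_*[\CM_+]$. The lemma follows from (P3).
\end{proof}

\subsection{Choice of the section}

It remains to find a cycle $Z$ on which $\operatorname{eu}(\CK)$ is non-zero, and to ensure that no weight distinguishes the discs through $Z$. Let $t$ be the affine coordinate on the first factor of $F$. We denote by $t$ also the point $(t,0,\dots,0)$ of $F$. Consider the following subsets of $Y_\R$:
\[
K_0=\{x_0\}\times Q_\R\times\{0\},\qquad
K_1=\gamma\times\{o\}\times[0,1],\qquad
K_2=\Sigma\times\{o\}\times\{1\}.
\]
Their union $K$ is compact and connected. Regarding $1$ and $t$ as sections of $\CO_F(1,\dots,1)$, we define a real section of $\CV$ by
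\[
\phi_0=r_0s_1+(1-t)(r_1s_2+r_2s_0)+t(r_3s_3+r_4s_4).
\]

\begin{lem}\label{lem:phi}
As a section of $\CV_\R$, $\phi_0$ vanishes on $K$ and has surjective derivative at every point of $K$. The only fiber of $\pi$ which meets $K_0$ and on which $\phi_0$ vanishes identically is the fiber over $(o,o,0)$.
\end{lem}

\begin{proof}
The vanishing follows from Lemmas \ref{lem:s} and \ref{lem:r}. At $(x_0,q,0)\in K_0$, the derivatives along $P_{1,\R}$ span the same space as $s_0(q),s_1(q),s_2(q)$. This is the whole fiber if $q\ne o'$. At $q=o'$ we also use $\partial_t\phi_0=r_3(x_0)s_3+r_4(x_0)s_4$, whose wedge product with $s_0$ is non-zero.

At a point of $K_1\cup K_2$, Lemma \ref{lem:s} (1) gives
\[
d\phi_0=dr_0\otimes s_1(o)+\bigl((1-t)\,dr_1-r_1\,dt+t\,r_3\,du+t\,r_4\,dv\bigr)\otimes s_2(o),
\]
where $u,v$ are the coordinates of the middle factor. For $t=0$ the two covectors are independent by Lemma \ref{lem:r} (1). For $t>0$ the second one has a non-zero component along $dt$, $du$ or $dv$, by Lemma \ref{lem:r} (3). The first is a non-zero covector on $P_{1,\R}$, so they are again independent.

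Finally, $\phi_0=r_2\,s_0(q)$ on the fiber through $(x_0,q,0)$. This vanishes identically only for $q=o$.
\end{proof}

\subsection{Completion of the proof}

By Lemma \ref{lem:phi}, $K$ has a compact connected neighborhood $U$ in the real zero set of $\phi_0$ which is a transversally cut out $n$-manifold with boundary. Fix a thin normal tube over $U$ in $Y_\R$. Let $\phi$ be a general section sufficiently close to $\phi_0$. By the implicit function theorem, $M_\R$ meets the tube in the graph of a small normal section. This gives an embedding $j:U\to M_\R$. Let $L$ be the component containing its image, and let $Z$ be the torus $j(K_0)$. By Lemma \ref{lem:class}, $Z$ is null-homologous in $M$.

The torus $Z$ is homotopic in $Y_\R$ to $K_0$, and $\CK|_{K_0}\cong E_{2,\R}$. Lemmas \ref{lem:s} (3) and \ref{lem:count} give
\begin{equation}\label{eq:four}
\sum_{\omega(\beta)=1/2}\int_Z\mm_{0,\beta}=\pm4 .
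\end{equation}

Let $C\subset M$ be a fiber of $\pi$ meeting $Z$. As $\phi\to\phi_0$, any limit of such fibers meets $K_0$ and lies in the zero set of $\phi_0$. So, by Lemma \ref{lem:phi} and compactness, all such $C$ are close to the fiber over $(o,o,0)$. Hence $C_\R$ lies in the tube and is homotopic in $L$ to $j(\gamma\times\{o\}\times\{0\})$. Moving this circle along $j(K_1)$ into $j(K_2)$ and using \eqref{eq:2gamma}, we see that its class in $H_1(L;\Z)$ equals its negative.

Consequently all discs of area $1/2$ whose boundaries meet $Z$ have the same boundary class. By Lemma \ref{lem:lef} they also have the same double. By Lemma \ref{lem:class} they all represent one class $\beta_*\in H_2(M,L;\Z)$. For every weight $\rho$, \eqref{eq:four} now yields
\[
\sum_{\omega(\beta)=1/2}\rho(\beta)\int_Z\mm_{0,\beta}=\pm4\rho(\beta_*)\ne0 .
\]
Lemma \ref{lem:test} with $(p,\lambda)=(2,1/2)$ shows that $L$ is totally obstructed. This proves Theorem \ref{thm:CY}. \qed

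\end{document}
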